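\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[The planning problem by characteristics]{The finite state space planning problem by the method of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Bertucci, Lasry and Lions on the master equation of the finite state space planning problem with common noise. The argument takes place along ordinary differential equations. Existence, the $1/t$ Lipschitz bound, convergence of the penalized problems and uniqueness without noise are obtained under the original assumptions. With noise, the uniqueness statement is false as formulated, even for monotone Lipschitz solutions. We prove it in a class containing these solutions, after inserting a logarithm in the initial condition.
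\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper deals with the well-posedness of the master equation of a mean field game with $d$ states and a common noise, when the final distribution of the players is prescribed.

\subsection*{General introduction}
In a planning problem, a crowd of small players has to be steered to a target $x_0$ through incentives alone. The question goes back to Lions's lectures \cite{lions}. Without common noise it leads to a forward-backward system, for which we refer to \cite{porretta}. With a common noise, Bertucci, Lasry and Lions \cite{bll} describe it by the master equation
\begin{equation}\label{me}
\partial_t U+(F(x,U)\cdot\nabla_x)U+\lambda\big(U-S^*U(t,Tx)\big)=G(x,U)\quad\text{in }(0,\infty)\times\R^d.
\end{equation}
Here $t$ is the remaining time, and the distribution $x$ jumps at rate $\lambda$ to $Tx$, where $T$ is affine with linear part $S$. The constraint is expressed by asking that the graph of $U(t)$ converge to $\{x_0\}\times\R^d$ as $t\to0$. The main result of \cite{bll} (Theorems 2 and 3 there) asserts that, under a monotonicity assumption, such a solution exists, is the limit of the solutions $U_\epsilon$ starting from $(x-x_0)/\epsilon$, and is unique.

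The proof in \cite{bll}, which is the only one we know of, builds $U_\epsilon$ by vanishing viscosity, parabolic estimates and a topological fixed point theorem. It bounds $D_xU_\epsilon$ by differentiating the equation and using a nonlocal maximum principle from \cite{remarks}. It then passes to the limit in a second nonlocal equation, satisfied by the Yosida approximations of $U_\epsilon$.

\subsection*{The approach by characteristics}
None of these tools is needed here. If $V$ is monotone, so is $S^*V(t,T\,\cdot)$. Freezing this term in \eqref{me} thus leaves a monotone system of ordinary differential equations, whose trajectories do not cross. One Picard iteration then produces $U_\epsilon$ on any time interval, together with the Lipschitz bound. Gr\"onwall's lemma along a single trajectory gives the behavior at $t=0$.

We depart from the statement of \cite{bll} on one point. \emph{For $\lambda>0$ we do not prove uniqueness as it is stated there, because it is false.} Convergence of graphs only sees bounded values of $U$, whereas the noise can make $U$ grow like $|\log t|$ along a trajectory. We prove uniqueness when the graph of $U(t)/|\log t|$ converges to $\{x_0\}\times\R^d$, in a growth class which contains all monotone Lipschitz solutions. All the other assertions are proved as stated.

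Several ingredients are borrowed. Inequality \eqref{energy} is the monotonicity computation of Lasry and Lions \cite{ll,lions}, also classical for forward-backward equations \cite{pengwu}. The function $Z$ of Section 1 is a two-point version of the auxiliary function of \cite{bll}, which derives from \cite{lions,remarks}. Bertucci and Meynard \cite{bm} already used a two-point version, for another noise and with viscosity solution techniques. A different Picard scheme along characteristics gives local existence in \cite{lip}.

\subsection*{Structure of the paper}
Section 1 solves \eqref{me} for Lipschitz data and collects the estimates. Section 2 completes the proof of the main result. Section 3, which this proof does not use, contains two counterexamples to the original uniqueness statement.

\section{Notations and preliminary results}
\subsection{Notations and assumptions}
We work under the assumptions of \cite{bll}: $\lambda\ge0$, $T$ is affine, $F,G:\R^{2d}\to\R^d$ are globally Lipschitz, and for some $\alpha>0$ and all $x,y,p,q$,
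\begin{equation}\label{mono}
\langle G(x,p)-G(y,q),x-y\rangle+\langle F(x,p)-F(y,q),p-q\rangle\ge\alpha|p-q|^2.
\end{equation}
\begin{itemize}
\item A map $f:\R^d\to\R^d$ is monotone if $\langle f(x)-f(y),x-y\rangle\ge0$ for all $x,y$. Its Lipschitz constant is $\Lip f$, and $\|f\|=\sup_x|f(x)|/(1+|x|)$.
\item A \emph{solution} of \eqref{me} is a locally Lipschitz function satisfying it almost everywhere. It is \emph{monotone} if every $U(t)$ is, and \emph{Lipschitz in $x$} if $\Lip U(t)$ is bounded on compact subsets of its time interval.
\item We fix an arbitrary horizon $t_*\ge1$. Unless otherwise stated, constants $C$ depend only on $F,G,\alpha,\lambda,T,x_0$ and $t_*$.
\end{itemize}

Given a function $V(s,x)$, consider the system
\begin{equation}\tag{$C_V$}
\dot x=F(x,p),\qquad \dot p=G(x,p)-\lambda p+\lambda S^*V(s,Tx).
\end{equation}
A locally Lipschitz $U$ solves \eqref{me} if and only if, along every curve $\dot x=F(x,U(s,x))$, the pair $(x,p)=(x,U(s,x))$ solves $(C_U)$. Indeed, the flow of these curves is locally bi-Lipschitz. Hence a transport equation or inequality with continuous right side holds almost everywhere exactly when it holds along almost every curve, and then by continuity along all of them. We call these pairs the \emph{characteristics} of $U$.

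Whenever $(x,p)$ solves $(C_V)$ and $(y,q)$ solves $(C_W)$, we write
\[
\xi=x-y,\qquad\eta=p-q,\qquad\zeta=V(s,Tx)-W(s,Ty).
\]
Note that $Tx-Ty=S\xi$. Subtracting the two systems and using \eqref{mono} gives
\begin{gather}
|\dot\xi|+|\dot\eta-\lambda S^*\zeta|\le C(|\xi|+|\eta|),\label{diff}\\
\Big(\frac d{ds}+\lambda\Big)\langle\xi,\eta\rangle\ge\alpha|\eta|^2+\lambda\langle S\xi,\zeta\rangle.\label{energy}
\end{gather}

\subsection{Preliminary results}
We first obtain existence and the regularizing effect at the same time.

\begin{Theorem}\label{cauchy}
Let $\epsilon\in(0,1]$ and let $U_0$ be a monotone map such that, for all $x,y$,
\begin{equation}\label{data}
\epsilon|U_0(x)-U_0(y)|^2\le\langle U_0(x)-U_0(y),x-y\rangle+|x-y|^2.
\end{equation}
Then \eqref{me} has a unique solution on $[0,\infty)\times\R^d$ which is Lipschitz in $x$ and satisfies $U(0)=U_0$. It is monotone and, with $C$ independent of $U_0$ and $\epsilon$,
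\begin{equation}\label{lipbound}
\Lip U(t)\le\frac C{t+\epsilon}\qquad\text{for }0\le t\le t_*.
\end{equation}
\end{Theorem}

Condition \eqref{data} holds for $(x-x_0)/\epsilon$. It also holds for any monotone Lipschitz map, provided $\epsilon$ is small.

\begin{proof}
\emph{Step 1: two inequalities are propagated.} By \eqref{diff} and Young's inequality, there is $K\ge1$ such that
\begin{align*}
\Big(\frac d{ds}+\lambda\Big)|\eta|^2&\le\lambda|\zeta|^2+K(|\xi|^2+|\eta|^2),\\
\Big(\frac d{ds}+\lambda\Big)|\xi|^2&\ge\lambda|S\xi|^2-K(|\xi|^2+|\eta|^2).
\end{align*}
Choose $\kappa\in(0,1]$ with $\kappa(1+2Ke^{2Kt_*})\le\alpha$, and set
\[
\beta=\kappa(s+\epsilon),\qquad\gamma=\kappa e^{2Ks},\qquad
Z_s(\xi,\eta)=\langle\xi,\eta\rangle-\beta|\eta|^2+\gamma|\xi|^2.
\]
Since $\beta\le\gamma$, these two inequalities and \eqref{energy} give, on $[0,t_*]$,
\begin{equation}\label{Z}
\Big(\frac d{ds}+\lambda\Big)Z_s(\xi,\eta)-\lambda Z_s(S\xi,\zeta)
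\ge(\alpha-\dot\beta-2K\gamma)|\eta|^2+(\dot\gamma-2K\gamma)|\xi|^2\ge0.
\end{equation}
Call $(\xi,\eta)$ \emph{admissible} at time $s$ if $\langle\xi,\eta\rangle\ge0$ and $Z_s(\xi,\eta)\ge0$. Distinguishing whether $|\eta|\ge|\xi|$ or not, we see that an admissible pair satisfies
\begin{equation}\label{cone}
|\eta|\le\frac{1+\gamma}{\beta}|\xi|\le\frac C{s+\epsilon}|\xi|.
\end{equation}
Let $\mathcal E$ be the set of continuous $V:[0,t_*]\times\R^d\to\R^d$ for which every pair $(x-y,V(s,x)-V(s,y))$ is admissible at time $s$. It contains $0$, and its elements are monotone and satisfy \eqref{lipbound}.

Fix $V\in\mathcal E$ and take two solutions of the globally Lipschitz system $(C_V)$ which start on the graph of $U_0$. Their difference $(\xi,\eta)$ is admissible at time $0$ by \eqref{data}, and $(S\xi,\zeta)$ is admissible at all times. By \eqref{energy} and \eqref{Z}, $(\xi,\eta)$ remains admissible.

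\emph{Step 2: these solutions fill a graph.} By \eqref{diff} and \eqref{cone}, $|\dot\xi|\le C|\xi|/\epsilon$. So the maps $X_s:x(0)\mapsto x(s)$ are uniformly bi-Lipschitz, and there is $h>0$ such that $|\xi(t)-\xi(s)|\le|\xi(s)|/2$ when $|t-s|\le h$. For such $s$ and $t$, if $X_s$ is onto, then $X_t\circ X_s^{-1}$ is the identity plus a contraction, so $X_t$ is onto. As $X_0=Id$, every $X_t$ is a bijection. The formula
\[
\Phi V(t,x(t))=p(t)
\]
therefore defines a locally Lipschitz function $\Phi V$, which belongs to $\mathcal E$ by Step 1. A fixed point of $\Phi$ solves \eqref{me} with initial value $U_0$.

\emph{Step 3: iteration.} Let $V,W\in\mathcal E$. Given $(t,z)$, let $(y,q)$ be the solution of $(C_W)$ on the graph of $\Phi W$ with $y(t)=z$. Let $(x,p)$ solve $(C_V)$ with the same value at time $0$. With constants $C'$ which also depend on $\epsilon$ and on a bound for $\sup_s\|\Phi W(s)\|$, we have $|y(s)|\le C'(1+|z|)$, and hence
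\begin{gather*}
|\zeta|\le C'|\xi|+C'(1+|z|)\|V(s)-W(s)\|,\\
|\Phi V(t,z)-\Phi W(t,z)|\le|\eta(t)|+C'|\xi(t)|.
\end{gather*}
Gr\"onwall's lemma in \eqref{diff} yields
\begin{equation}\label{picard}
\|\Phi V(t)-\Phi W(t)\|\le C'\int_0^t\|V(s)-W(s)\|\,ds.
\end{equation}
Let $V_n=\Phi^n(0)$ and $A=\sup_s\|V_1(s)\|$. Taking $W=0$ gives $\|V_n(t)\|\le Ae^{C't}$ by induction. One constant $C'$ thus serves for all the iterates, and $\|V_{n+1}(t)-V_n(t)\|\le A(C't)^n/n!$. So $V_n$ converges to an element of $\mathcal E$, which is a fixed point by \eqref{picard}.

The proof of \eqref{picard} used only Lipschitz and growth bounds. It applies to any two solutions $V,W$ which are Lipschitz in $x$ and start from $U_0$, with $V,W$ in place of $\Phi V,\Phi W$. This gives uniqueness, and since $t_*$ is arbitrary the theorem follows.
\end{proof}

The next estimate follows one characteristic back to $t=0$. Its hypothesis holds as soon as $(s+\epsilon)\Lip V(s)$ or $(s+\epsilon)\|V(s)\|$ is bounded on $(0,t_*]$.

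\begin{Lemma}\label{back}
Let $\epsilon\in[0,1]$ and let $V$ be a solution such that
\[
|V(s,Tx)|\le M\Big(|V(s,x)|+\frac{1+|x|}{s+\epsilon}\Big)\quad\text{on }(0,t_*]\times\R^d.
\]
For $t\le t_*$ and $z\in\R^d$, put $N=1+|z|+\sqrt{t+\epsilon}\,|V(t,z)|$. The characteristic with $x(t)=z$ exists on $(0,t]$ and satisfies there, with $C$ depending also on $M$,
\[
|p(s)|\le\frac{CN}{\sqrt{s+\epsilon}},\qquad|x(s)-z|\le CN\sqrt{t+\epsilon}.
\]
\end{Lemma}
\begin{proof}
Let $n=1+|x|+\sqrt{s+\epsilon}\,|p|$. From $(C_V)$ we get
$|\dot x|+\sqrt{s+\epsilon}\,|\dot p|\le Cn/\sqrt{s+\epsilon}$.
Since $\sqrt{s+\epsilon}$ increases, $\dot n\ge-Cn/\sqrt{s+\epsilon}$. As $s^{-1/2}$ is integrable, $n\le CN$ on $(0,t]$. This gives the first bound, and integrating $|\dot x|$ gives the second.
\end{proof}

As a consequence, monotone solutions are controlled without any assumption at $t=0$.

\begin{Prop}\label{reg}
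Let $V$ be a solution on $(0,\infty)\times\R^d$ which is monotone and Lipschitz in $x$. Then $\Lip V(t)\le C/t$ on $(0,t_*]$, and $t\|V(t)\|$ is bounded on $(0,t_*]$.
\end{Prop}
\begin{proof}
Apply Theorem \ref{cauchy} from time $\tau$ and let $\tau\to0$ to get the first claim. By Lemma \ref{back}, $x(s)$ and $\sqrt s\,p(s)$ are bounded along the characteristic with $x(t_*)=0$. It remains to write $|V(s,z)|\le|p(s)|+C|z-x(s)|/s$.
\end{proof}

We end this section with a compactness statement.

\begin{Lemma}\label{compact}
Let $V_n$ be solutions such that, on each interval $[\tau,\tau']\subset(0,\infty)$, $V_n$ is defined for large $n$ and $\Lip V_n(t)$ is bounded uniformly in $t$ and $n$. Suppose that $(z_n,V_n(t_1,z_n))$ is bounded for some $t_1>0$ and some points $z_n$. Then a subsequence converges locally uniformly in $(0,\infty)\times\R^d$ to a solution.
\end{Lemma}
\begin{proof}
On $[\tau,\tau']\ni t_1$, the characteristic with $x(t_1)=z_n$ satisfies $|\dot x|+|\dot p|\le C_{\tau,\tau'}(1+|x|+|p|)$, so it is bounded uniformly in $n$. Hence the $V_n$ are locally uniformly bounded, and so are the $\partial_tV_n$ by \eqref{me}. Ascoli's theorem applies. The equation passes to the limit because the derivatives converge weakly-$*$ and their coefficients converge locally uniformly.
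\end{proof}

\section{The planning problem in $\R^d$}
\subsection{Statement of the problem}
Let $A_{x_0}$ be the multivalued operator with graph $\{x_0\}\times\R^d$. As in \cite{bll}, we say that $V(t)\to A_{x_0}$ \emph{in the sense of graphs} if $x=x_0$ whenever $t_n\to0$ and $(x_n,V(t_n,x_n))\to(x,p)$ in $\R^{2d}$. The following definition is that of \cite{bll}.

\begin{Def}\label{def}
A planning solution is a solution $V$ of \eqref{me} on $(0,\infty)\times\R^d$ such that $V(t)\to A_{x_0}$ in the sense of graphs.
\end{Def}

For $\epsilon\in(0,1]$, let $U_\epsilon$ be the solution given by Theorem \ref{cauchy} with $U_\epsilon(0,x)=(x-x_0)/\epsilon$.

\subsection{Existence and uniqueness}

\begin{Theorem}\label{exist}
Every sequence $\epsilon_n\to0$ has a subsequence along which $U_\epsilon$ converges, locally uniformly in $(0,\infty)\times\R^d$, to a planning solution $U$. This solution is monotone, $\Lip U(t)\le C/t$ on $(0,t_*]$, and for small $t$ and all $z$,
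\begin{equation}\label{rate}
|z-x_0|\le C\big(\sqrt t+t|U(t,z)|\big).
\end{equation}
\end{Theorem}
\begin{proof}
By \eqref{lipbound}, Lemma \ref{back} applies to $U_\epsilon$ uniformly in $\epsilon$. Since $x(0)=x_0+\epsilon p(0)$, it gives
\[
|z-x_0|\le|z-x(0)|+\epsilon|p(0)|\le C\sqrt{t+\epsilon}\,\big(1+|z-x_0|+\sqrt{t+\epsilon}\,|U_\epsilon(t,z)|\big).
\]
For $t,\epsilon\le t_1$ with $t_1$ small, we absorb $|z-x_0|$ and obtain
\begin{equation}\label{rateeps}
|z-x_0|\le C_1\big(\sqrt{t+\epsilon}+(t+\epsilon)|U_\epsilon(t,z)|\big).
\end{equation}
Decrease $t_1$ so that $4C_1t_1\le1$. As $U_\epsilon(t_1)$ is monotone and Lipschitz, the map $z\mapsto z-h(z-x_0+U_\epsilon(t_1,z))$ is a contraction for small $h>0$. Its fixed point $z_\epsilon$ satisfies $U_\epsilon(t_1,z_\epsilon)=x_0-z_\epsilon$, and \eqref{rateeps} bounds this vector uniformly in $\epsilon$.

Lemma \ref{compact} now provides a limit $U$ which solves \eqref{me}. Monotonicity, \eqref{lipbound} and \eqref{rateeps} pass to the limit, and \eqref{rate} implies that $U(t)\to A_{x_0}$.
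\end{proof}

\begin{Theorem}\label{unique}
If $\lambda=0$, there is exactly one planning solution. If $\lambda>0$, there is exactly one planning solution $V$ such that
\begin{itemize}
\item[(a)] $t\|V(t)\|$ is bounded on bounded time intervals;
\item[(b)] $V(t)/|\log t|\to A_{x_0}$ in the sense of graphs.
\end{itemize}
In both cases the whole family $U_\epsilon$ converges locally uniformly to this solution.
\end{Theorem}

By Proposition \ref{reg}, (a) is automatic for solutions which are monotone and Lipschitz in $x$.

\begin{proof}
Every limit $U$ from Theorem \ref{exist} satisfies (a) by Proposition \ref{reg}, and (b) by \eqref{rate}. So it suffices to fix one such $U$ and to show that any $V$ as in the statement equals $U$. Fix $t\le t_*$ and $z$. Let $(x,p)$ and $(y,q)$ be the characteristics of $U$ and $V$ with $x(t)=y(t)=z$. Constants may now depend on $V$, but not on $(t,z)$.

Suppose first that $\lambda=0$. Both pairs solve a globally Lipschitz autonomous system, so they converge as $s\to0$, and $x(0)=y(0)=x_0$ by Definition \ref{def}. Thus $\langle\xi,\eta\rangle$ vanishes at $0$ and at $t$. By \eqref{energy}, $\eta\equiv0$, so $U(t,z)=V(t,z)$.

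Now let $\lambda>0$. By (a), Lemma \ref{back} applies with $\epsilon=0$ and $N\le C(1+|z|)/\sqrt t$. Thus $|y(s)|\le C(1+|z|)$ and, for fixed $(t,z)$, $q=O(s^{-1/2})$ as $s\to0$. In particular $y$ has a limit $y(0)$. Then $(C_V)$ and (a) give $\dot q=O(1/s)$, so $q=O(|\log s|)$, and (b) forces $y(0)=x_0$. The same holds for $(x,p)$. Hence $\eta=O(|\log s|)$ and $\xi(0)=0$, and by \eqref{diff},
\[
|\xi(s)|\le C\int_0^s|\eta|\le C\sqrt s\,J,\qquad\text{where }J=\Big(\int_0^t|\eta|^2\Big)^{1/2}<\infty.
\]
So $\langle\xi,\eta\rangle$ again vanishes at both ends.

Set $r(s)=(U-V)(s,Ty(s))$ and $R=\int_0^t\sqrt s\,|r(s)|\,ds$. Since $U(s)$ is monotone and $C/s$-Lipschitz,
\[
\langle S\xi,\zeta\rangle\ge-C|\xi||r|,\qquad s|\zeta|\le C|\xi|+s|r|.
\]
Multiplying \eqref{energy} by $e^{\lambda s}$ and integrating, the first inequality gives $\alpha J^2\le CJR$, that is, $J\le CR$. The second one and \eqref{diff} then give
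\[
t|\eta(t)|=\Big|\int_0^t(\eta+s\dot\eta)\,ds\Big|\le C\int_0^t\big(|\eta|+|\xi|+s|r|\big)ds\le C\sqrt t\,R.
\]
Let $m(s)=\sqrt s\,\|U(s)-V(s)\|$, which is integrable on $(0,t_*)$ by (a). We have $R\le C(1+|z|)\int_0^tm$ and $\eta(t)=(U-V)(t,z)$. Taking the supremum over $z$, we find
\[
m(t)\le C\int_0^tm(s)\,ds.
\]
Gr\"onwall's lemma gives $m=0$.
\end{proof}

\subsection{Consequences for the trajectories}
The proof shows, for every $\lambda\ge0$, that all the curves $\dot x=F(x,U(s,x))$ tend to $x_0$ as $s\to0$. Moreover, (b) served only to establish this property for $V$. Among planning solutions satisfying (a), condition (b) is therefore equivalent to the planning constraint itself: every trajectory without jumps reaches the target.

\section{A comment on the initial condition}
The uniqueness proof of \cite{bll} applies a maximum principle to $\langle U(t,x)-V(t,y),x-y\rangle$ from time $0$. Definition \ref{def} does not control this quantity along the characteristics, on which $U$ and $V$ may be unbounded. We show that the conclusion can indeed fail.

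Take $d=2$, $\lambda=1$, $F(x,p)=p$ and $G(x,p)=x+p$. Then \eqref{mono} holds with $\alpha=1/2$, and \eqref{me} reads
\begin{equation}\label{ex}
\partial_tV+(V\cdot\nabla_x)V=x+S^*V(t,Tx).
\end{equation}

\subsection{A linear example}
The first example also shows that the logarithm in (b) is optimal in the class (a).

\begin{Prop}
Let $Tx=(x_2,0)$ and $x_0=0$. Then \eqref{ex} has infinitely many smooth planning solutions satisfying (a). For each of them, $V(t)/\ell(t)\to A_0$ for every positive function $\ell(t)=o(|\log t|)$.
\end{Prop}
\begin{proof}
The function $V(t,x)=(x_1\coth t,\,a(t)x_2)$ solves \eqref{ex} when $\dot a+a^2=1+\coth t$. For any $\tau>0$, take the solution with $a(\tau)=0$. It can only cross $0$ upward, so it has the sign of $t-\tau$. Since $\dot a\le1+\coth t$, it follows that $|a(t)|\le|\int_\tau^t(1+\coth s)\,ds|$. Thus $a$ is defined on $(0,\infty)$ and $a^2$ is integrable near $0$. The equation then gives $a(t)=\log t+O(1)$ as $t\to0$. So these solutions, which are distinct for distinct $\tau$, have all the required properties.
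\end{proof}

\subsection{A monotone example}
The previous solutions are not monotone. Adding monotonicity to Definition \ref{def} does not restore uniqueness either.

\begin{Prop}
Let $Tx=(x_2/8,0)$ and $x_0=(-1,0)$. Then \eqref{ex} has a planning solution which is monotone and Lipschitz in $x$, and which differs from $\lim U_\epsilon$.
\end{Prop}
\begin{proof}
We start from a solution of Burgers' equation whose trajectories end in a large set. We choose it so that the noise essentially adds a slowly diverging constant vector. This hides all of that set except $x_0$ from the limit of the graphs. Write $e_2=(0,1)$, so that $S^*q=q_1e_2/8$.

\emph{Step 1: a solution of Burgers' equation.} Define
\[
\theta(r)=\tfrac12\big(\log\max(r,3)\big)^{-1/3},\qquad k(r)=\int_0^r\theta^2,\qquad
\Gamma(p)=|p_1-k(p_2)|-\int_0^{p_2}\theta.
\]
As $0<\theta\le1/2$, both $\theta+\theta^2$ and $\theta-\theta^2$ are nonincreasing. So $\Gamma$ is the maximum of two convex functions. Its subgradients at $p$ are the vectors
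\begin{equation}\label{sub}
\big(\sigma,\,-\theta(p_2)-\sigma\theta(p_2)^2\big),\qquad\sigma=\operatorname{sign}(p_1-k(p_2)),
\end{equation}
where any $\sigma\in[-1,1]$ is allowed if $p_1=k(p_2)$. They have norm at most $2$.

Let $B(t,x)$ be the minimizer of $\Gamma(p)+t|p|^2/2-\langle p,x\rangle$, that is, the unique $p$ with $x-tp\in\partial\Gamma(p)$. The map $B(t)$ is monotone and $1/t$-Lipschitz. Moreover $B=p$ along each line $x=g+tp$ with $g\in\partial\Gamma(p)$. Hence $B$ is locally Lipschitz and $\partial_tB+(B\cdot\nabla_x)B=0$.

Let $t$ be small and $\vartheta=\theta(1/t)=\frac12|\log t|^{-1/3}$. We claim that $p=B(t,(r,0))$ satisfies
\begin{equation}\label{asym}
tp_1=\vartheta^3+O(\vartheta^4)\qquad\text{uniformly for }|r|\le1/2.
\end{equation}
By \eqref{sub}, $tp_1=r-\sigma$ and $tp_2=\theta(p_2)+\sigma\theta(p_2)^2$. The second relation gives $0<tp_2\le1$, and then $tp_2\ge\theta(p_2)/2\ge\vartheta/2$. In particular $0\le tk(p_2)\le1/4$. If $p_1\ne k(p_2)$, then $t(p_1-k(p_2))=r-tk(p_2)-\sigma$ would have the sign of $-\sigma$, contradicting \eqref{sub}. So $p_1=k(p_2)$. On $[\vartheta^4/t,1/t]$ the logarithm equals $|\log t|+O(\log|\log t|)$, so $\theta=\vartheta+O(\vartheta^2)$ there. Hence $tp_2=\vartheta+O(\vartheta^2)$. Splitting the integral $k(p_2)$ at $\vartheta^4/t$ now gives \eqref{asym}.

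\emph{Step 2: an approximate solution.} For small $t$, let
\[
c(t)=-\tfrac1{64}\log|\log t|,\qquad b(t)=\int_0^tc,\qquad
\bar V(t,x)=B(t,x-b(t)e_2)+c(t)e_2.
\]
Then $\dot c=\vartheta^3/(8t)$, $b=O(t|c|)$, and $\partial_t\bar V+(\bar V\cdot\nabla_x)\bar V=\dot c\,e_2$. Let $Q=\{|x|\le4\}$ and note that $TQ\subset Q$. By \eqref{asym} and the Lipschitz bound on $B$, the error $E=x+S^*\bar V(t,Tx)-\dot c\,e_2$ satisfies on $Q$
\[
|E|\le\rho(t):=C\big(1+|c(t)|+t^{-1}|\log t|^{-4/3}\big).
\]
The function $\rho$ is integrable at $0$, and $|t\bar V-x|\le2+o(1)$. Fix $t_0$ so small that $\int_0^{t_0}(1+\rho)<1$ and $|t\bar V-x|\le3-t$ for $t\le t_0$. For such $t$,
\begin{equation}\label{out}
|x|=4\ \text{ and }\ |p-\bar V(t,x)|\le1\quad\Longrightarrow\quad\langle p,x\rangle\ge4/t.
\end{equation}

\emph{Step 3: an exact solution.} For $\tau<t_0$, Theorem \ref{cauchy} gives a monotone solution $V_\tau$ of \eqref{ex} on $[\tau,\infty)$ with $V_\tau(\tau)=\bar V(\tau)$, and $\Lip V_\tau(t)\le C/(t-\tau)$ on bounded intervals. The difference $\delta=V_\tau-\bar V$ satisfies
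\[
\partial_t\delta+(V_\tau\cdot\nabla_x)\delta=-(D_x\bar V)\delta+S^*\delta(t,Tx)+E.
\]
Since $\bar V$ is monotone, $(\partial_t+V_\tau\cdot\nabla_x)|\delta|\le|\delta(t,Tx)|+|E|$ almost everywhere. As long as $|\delta|\le1$ on $Q$ and $t\le t_0$, backward characteristics issued from $Q$ stay in $Q$ by \eqref{out}. Integrating along them gives $|\delta|\le\int_0^{t_0}(1+\rho)<1$ on $Q$. By continuity, this bound holds up to time $t_0$.

Letting $\tau\to0$ with Lemma \ref{compact}, we obtain a solution $V$ on $(0,\infty)\times\R^2$, monotone and Lipschitz in $x$, such that
\[
|V-\bar V|\le1\quad\text{on }(0,t_0]\times Q.
\]

\emph{Step 4: its initial behavior.} By \eqref{out} and monotonicity along rays, $|V(t,x)|\ge1/t$ outside $Q$ for $t\le t_0$. Let $t_n\to0$ with $V(t_n,x_n)$ bounded. Then $x_n\in Q$ for large $n$, and
\[
p^n:=B(t_n,x_n-b(t_n)e_2)=|c(t_n)|e_2+O(1).
\]
Thus $p^n_1$ is bounded, while $p_2^n$ and $k(p^n_2)$ tend to $+\infty$. So $\sigma=-1$ in \eqref{sub} for large $n$, and
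\[
x_n=b(t_n)e_2+t_np^n+\big(-1,\,-\theta(p_2^n)+\theta(p_2^n)^2\big)\longrightarrow(-1,0).
\]
Hence $V$ is a planning solution.

Finally, $g=(0,-\theta(0))$ belongs to $\partial\Gamma(0)$, so $B(t,g)=0$ and $|V(t,g+b(t)e_2)|\le1+|c(t)|$. As $g\ne x_0$, $V$ violates \eqref{rate}, and it is not the limit of $U_\epsilon$.
\end{proof}

\end{document}
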